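\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RP}{\mathsf{RP}}
\newcommand{\pass}{\mathrm{pass}}

\title{A Short Proof of Four-Call Powering for Register Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buhrman et al.\ (STOC 2014) placed uniform $\mathsf{TC}^1$ in catalytic
logspace by means of a register program that raises its input to any fixed
power while reading it only four times. Vinciguerra (2026) recently halved the
number of registers: $r$ registers and four input accesses suffice for
$x^{2r-1}$, over every field of characteristic $0$ or greater than $2r-1$. The
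proof determines the output instructions by solving a large linear system.

We give a one-page proof of the same theorem. Each access shifts a polynomial
stored in the registers and adds the integral of its square to the output. Four
such integrals cancel by polarization, and what remains is a beta integral.

We also give a short proof that four accesses are necessary in characteristic
$0$ for every degree above two, with no restriction on the output register.
\end{abstract}

\section{Introduction}

\subsection{Catalytic computation}

A catalytic machine has a small workspace and a large auxiliary tape. The tape
is handed over full of arbitrary data and must be handed back unchanged.
Buhrman, Cleve, Kouck\'y, Loff, and Speelman~\cite{BCKLS14} defined the model
and showed that logarithmic workspace and a tape of polynomial length are enough
to evaluate uniform $\mathsf{TC}^1$ circuits. Related techniques have since given
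the tree evaluation algorithm of Cook and Mertz~\cite{CM24} and exact streaming
algorithms for frequency moments~\cite{BCCPV26,KKK26}.

\subsection{Register programs}

These algorithms are conveniently written as register programs, in the style of
Ben-Or and Cleve~\cite{BC92}. Such a program adds a function of its input to an
output register and restores all other registers, whatever they held at the
start. Two costs matter. Registers occupy the catalytic tape, and the numbers
of input accesses multiply when programs are composed.

For the basic task of computing $x^k$, Buhrman et al.\ use four accesses and
$k+2$ registers. Interpolation~\cite{CM24} needs only two registers, at the
price of $k+1$ accesses. Alekseev et al.~\cite{AFMSV25} give programs for
multivariate polynomials and matrix powers. Most recently,
Vinciguerra~\cite{Vin26} showed that four accesses can be kept with about $k/2$
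registers, and applied this to streaming and to matrix powering. As far as we
know, the proof in~\cite{Vin26} is the only one to date.

\subsection{Our results}

Our main contribution is a short, elementary proof of Vinciguerra's theorem.

\begin{theorem*}[{\cite[Theorem~2.3]{Vin26}}]
Let $r\ge2$, and let $K$ be a field of characteristic $0$ or greater than
$2r-1$. Then $x^{2r-1}$ is cleanly computed over $K$ by a passive-output register
program with $r$ registers and four input accesses.
\end{theorem*}

Put $a=r-1$, and regard the work registers as the lower coefficients of a
polynomial $P(u)$ of degree $a$. One access can shift this polynomial by
$\pm x$ and integrate its square over the distance travelled. Adding $\pm u^a$
is free, because the leading coefficient is not stored. Going back and forth
twice, we collect
\[
  \int_0^x\bigl[P^2-(P+V)^2+(P+U+V)^2-(P+U)^2\bigr]\,du=2\int_0^x UV\,du,
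\]
where $U=u^a$ and $V=(u-x)^a$. The unknown $P$ has disappeared, and the
right-hand side is a nonzero multiple of $x^{2a+1}$.

\medskip
Several ingredients come from~\cite{Vin26}: storing a polynomial in the
registers, centering it, and moving it around a closed loop of four
transformations. Our loop is the one used there with different constants. The
four-term cancellation of unknown register contents is familiar
from~\cite{BC92,BCKLS14}.

What is new is the choice of output instructions, which is where the difficulty
of the earlier proof lies. The appendix of~\cite{Vin26} writes the output as the
integral of one unknown polynomial along three legs of the loop. It then solves
in turn for the quadratic, linear and constant parts of that polynomial, through
a kernel computation, a recurrence, a parity distinction and binomial
identities. A square and the beta constant both emerge from that calculation.
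We read each of the four transformations as a pure shift of a polynomial with
its own leading coefficient, and integrate the square of that polynomial. No
equations are then left to solve. The construction uses no derivations, covers
$r=2$ and positive characteristic directly, and is logspace-uniform.

\medskip
We also give a brief proof of the matching lower bound on accesses.

\begin{theorem*}
Over a field of characteristic $0$, three input accesses do not suffice to
cleanly compute any polynomial of degree at least $3$.
\end{theorem*}

This is proved for passive-output programs in~\cite[Theorem~3.3]{Vin26}. We start
from the same product representation, but replace the
Campbell--Baker--Hausdorff argument by a comparison of degrees, which does not
need passivity. We do not revisit the two-register bound or the applications
of~\cite{Vin26}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and our conventions for integrals.
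Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:program},
which is independent of Section~\ref{sec:lower}, proves the main theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Register programs}

We work in the model of~\cite{AFMSV25,Vin26}, with one input and one output.

\begin{definition}[Register program]
A register program over a field $K$ has an input $x\in K$, work registers
$R_1,\dots,R_{r-1}$, and an output register $O$. It is a list of instructions,
each updating one register $X$ in one of two ways:
\begin{align*}
  X&\gets X+q &&\text{(basic instruction)},\\
  X&\gets X+\lambda x &&\text{(input access, or call)}.
\end{align*}
Here $\lambda\in K$, and $q$ is a polynomial over $K$ in the registers other
than $X$.
\end{definition}

The program \emph{cleanly computes} $f\in K[x]$ if, for every input and all
initial register contents, it adds $f(x)$ to $O$ and restores every work
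register. It is \emph{passive} if $O$ occurs in none of the polynomials $q$.
Let $\RP_K^{\pass}(r,t)$ be the set of polynomials cleanly computed by passive
programs with $r$ registers, counting $O$, and at most $t$ calls. In this
notation, the main theorem reads as follows.

\begin{theorem}
\label{thm:main}
If $r\ge2$ and $K$ has characteristic $0$ or greater than $2r-1$, then
$x^{2r-1}\in\RP_K^{\pass}(r,4)$.
\end{theorem}

\subsection{Formal integrals}

Let $a\ge1$, and suppose that $1,2,\dots,2a+1$ are invertible in $K$. For
$F\in K[u]$ of degree at most $2a$, define $\int_\alpha^\beta F\,du$ by
linearity from
$\int_\alpha^\beta u^k\,du=(\beta^{k+1}-\alpha^{k+1})/(k+1)$. We use the
translation rule and Euler's beta integral:
\begin{align}
  \int_\alpha^\beta F(u+h)\,du&=\int_{\alpha+h}^{\beta+h}F(u)\,du,
  \label{eq:translate}\\
  \int_0^x u^a(u-x)^a\,du&=(-1)^a\frac{(a!)^2}{(2a+1)!}\,x^{2a+1}.
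  \label{eq:beta}
\end{align}
Over the reals, the second formula follows from $a$ integrations by parts. Both
are polynomial identities with coefficients in $\mathbb Z[1/(2a+1)!]$, so they
hold in $K$ as well.

\section{A Call Lower Bound}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $K$ have characteristic $0$. If a register program, passive or not, cleanly
computes $f\in K[x]$ with at most three calls, then $\deg f\le2$.
\end{theorem}

\begin{proof}
Suppose that $d=\deg f\ge3$. We may assume that $f(0)=0$ and, by padding with
$\lambda=0$, that there are exactly three calls.

We first derive the product representation of~\cite[Lemma~3.1]{Vin26}. Let $M$
be the polynomial ring in the registers, and let $\partial=\partial/\partial O$.
Instructions act on $M$ by substitution. By Taylor's formula, a call acts as
$e^{xE}$, where $E$ is a multiple of a partial derivative. Since $K$ is
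infinite, correctness of the program is an identity in
$\operatorname{End}_K(M)[[x]]$,
\[
  G_0\,e^{xE_1}\,G_1\,e^{xE_2}\,G_2\,e^{xE_3}\,G_3=e^{f(x)\partial},
\]
where the $G_i$ are invertible and independent of $x$. Setting $x=0$ gives
$G_0G_1G_2G_3=I$. Moving each $G_i$ to the right by
$Ge^{xE}=e^{xGEG^{-1}}G$, we obtain $D_1,D_2,D_3\in\operatorname{End}_K(M)$ with
\[
  g:=e^{xD_1}e^{xD_2}=e^{f\partial}e^{-xD_3}.
\]

Put $W(s)=e^{s\partial}D_3e^{-s\partial}$. Computing $Y=g'g^{-1}$ from the two
expressions for $g$ gives
\[
  Y=e^{xD_1}(D_1+D_2)e^{-xD_1}=f'\partial-W(f).
\]
The first form shows that $Y'=[D_1,Y]$. Substituting the second form yields
\[
  f''\partial=f'\bigl(W'(f)+[D_1,\partial]\bigr)-[D_1,W(f)].
\]
Every $m\in M$ is killed by a power of $\partial$, so $W(s)m$ is a polynomial
in $s$. Applying the last identity to $O$ and setting all register variables to
$0$ therefore gives
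\[
  f''=f'\,\varphi(f)+\psi(f)\qquad\text{for some }\varphi,\psi\in K[s].
\]
When nonzero, the two terms on the right have degrees congruent to $-1$ and $0$
modulo $d$, so their leading terms cannot cancel. But $f''$ has degree $d-2$,
which lies in neither class. This is a contradiction.
\end{proof}

\section{A Four-Call Register Program for $x^{2r-1}$}
\label{sec:program}

Let $r$ and $K$ be as in Theorem~\ref{thm:main}, and set
\[
  a=r-1,\qquad \gamma=(-1)^a\frac{(2a+1)!}{2\,(a!)^2}.
\]
Note that $2$, $3$ and $a$ are invertible in $K$. For $c\in\{1,2,3\}$,
\emph{reading the work registers with leading coefficient $c$} gives the
polynomial
\[
  Q(u)=cu^a+R_1u^{a-1}+\dots+R_a.
\]
The constant $c$ is not stored anywhere. Passing from $c$ to $c\pm1$ adds
$\pm u^a$ to $Q$ without executing any instruction.

\subsection{Shifting and Integrating with One Call}

\begin{lemma}
\label{lem:shift}
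For $c\in\{1,2,3\}$ and $\varepsilon=\pm1$, there is a passive program
$S(c,\varepsilon)$ on $R_1,\dots,R_a,O$ with one call and the following effect.
If the work registers, read with leading coefficient $c$, hold $Q(u)$, then it
replaces $Q(u)$ by $Q(u+\varepsilon x)$ and adds
$\gamma\int_0^{\varepsilon x}Q(u)^2\,du$ to $O$.
\end{lemma}

\begin{proof}
Let $h=R_1/(ac)$ and $C(u)=Q(u-h)$. Writing $R_0$ for the constant $c$, the
coefficient of $u^{a-j}$ in $C$ is
\begin{equation}
  C_j=R_j+\sum_{i=0}^{j-1}\binom{a-i}{j-i}R_i\,(-h)^{j-i}.
  \label{eq:center}
\end{equation}
In particular, $C_0=c$ and $C_1=0$. For $j\ge2$, the sum involves only the
registers $R_1,\dots,R_{j-1}$. We can therefore overwrite $R_j$ by $C_j$, for
$j=a,a-1,\dots,2$ in this order, using basic instructions. Call this
\emph{centering}. Afterwards $R_1$ specifies $h$, and $R_2,\dots,R_a$ specify
$C$. Running these instructions backwards with opposite signs turns any such
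pair $(h,C)$ into $C(u+h)$, since that polynomial centers to $(h,C)$.

The program $S(c,\varepsilon)$ is the following, where $h$ and $C$ always refer
to the current register contents:
\begin{enumerate}
  \item center;
  \item $O\gets O-\gamma\int_0^hC(u)^2\,du$;
  \item $R_1\gets R_1+\varepsilon ac\,x$;
  \item $O\gets O+\gamma\int_0^hC(u)^2\,du$;
  \item undo the centering.
\end{enumerate}
The integral is a polynomial in the work registers, so steps 2 and 4 are basic
instructions. Step 3 turns $(h,C)$ into $(h+\varepsilon x,C)$. The final
polynomial is thus $C(u+h+\varepsilon x)=Q(u+\varepsilon x)$, and
by~\eqref{eq:translate} the output gains
\[
  \gamma\int_h^{h+\varepsilon x}C(u)^2\,du
  =\gamma\int_0^{\varepsilon x}Q(u)^2\,du. \qedhere
\]
\end{proof}

\subsection{The Four Calls}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The program is
\[
  S(1,+1);\quad S(2,-1);\quad S(3,+1);\quad S(2,-1).
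\]
It is passive, has $a+1=r$ registers, and makes four calls.

Let $P$ be the initial contents of the work registers, read with leading
coefficient $1$, and put $U=u^a$ and $V=(u-x)^a$. By Lemma~\ref{lem:shift}
and~\eqref{eq:translate}, a block $S(c,-1)$ that starts from $F(u+x)$ ends at
$F(u)$ and adds $-\gamma\int_0^xF^2\,du$ to $O$. The run is shown below. Between
consecutive rows, the change of leading coefficient adds $u^a$, $u^a$ and
$-u^a$, respectively.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l}
 \text{block} & \text{polynomial before} & \text{polynomial after}
   & \text{added to }O\\ \hline
 S(1,+1) & P & P(u+x) & +\gamma\int_0^xP^2\,du\\
 S(2,-1) & P(u+x)+u^a & P+V & -\gamma\int_0^x(P+V)^2\,du\\
 S(3,+1) & P+U+V & P(u+x)+(u+x)^a+u^a & +\gamma\int_0^x(P+U+V)^2\,du\\
 S(2,-1) & P(u+x)+(u+x)^a & P+U & -\gamma\int_0^x(P+U)^2\,du
\end{array}
\]
The final polynomial $P+U$ differs from $P$ only in its leading coefficient, so
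every work register is restored. Finally,
\[
  P^2-(P+V)^2+(P+U+V)^2-(P+U)^2=2UV,
\]
so by~\eqref{eq:beta} the total added to $O$ is
\[
  2\gamma\int_0^xu^a(u-x)^a\,du=x^{2a+1}=x^{2r-1}. \qedhere
\]
\end{proof}

\begin{remark}[Uniformity]
The program has $8(r-1)$ basic instructions. Their polynomials are given, up to
sign, by the sum in~\eqref{eq:center} and by
\[
  \gamma\int_0^hC^2\,du
  =\gamma\sum_{i,j=0}^{a}\frac{C_iC_j\,h^{2a+1-i-j}}{2a+1-i-j},
  \qquad h=\frac{R_1}{ac}.
\]
Each is a sum of $O(r^2)$ monomials. Up to sign, every coefficient is a quotient
of two products of $O(r)$ positive integers not exceeding $2r-1$, and a constant
number of counters suffices to list the factors. The program can therefore be
printed in space $O(\log r)$. The products can be written in binary within the
same bound, since iterated integer multiplication is in logspace~\cite{HAB02}.
\end{remark}

\section{Conclusion and Future Directions}

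The exponent $2r-1$ has a simple explanation: the work registers hold a
polynomial of degree $r-1$, squaring doubles the degree, and integrating adds
one. The condition on the characteristic is what makes this integration
possible. Whether four calls and $r$ registers can reach a higher degree, as
asked in~\cite{Vin26}, is not settled by our argument.

\end{document}
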